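\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\Delta}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mods}{\text{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
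\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tp}{top}

\title{Imaginary Face Functors for KLR Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A face of a symmetrizable Kac-Moody root system determines a Borcherds algebra, which often has infinitely many imaginary simple roots. We construct a monoidal functor from the modules over a KLR algebra of Borcherds type to the cuspidal modules of the face. It induces a bijection on simple modules and intertwines the crystal operators, both real and imaginary. We also show that the cuspidal modules categorify the positive half of the quantum Borcherds algebra of the face. There is no restriction on the symmetrizable type, the face, the parameters or the ground field.
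\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simple modules over a Khovanov-Lauda-Rouquier (KLR) algebra $R$ are built from cuspidal modules, and cuspidal modules are organized by the faces of the root system. A face $F$ determines a Borcherds algebra $\g_F$, and one expects $\g_F$ to govern the category $\C_F$ of cuspidal modules.

Tingley and Webster \cite{TW} proved a form of this for crystals in finite and affine type. McNamara and Tingley \cite{MT} lifted it to a functor into $\C_F$, whose source is the module category of a KLR algebra for the real simple roots of $F$. They assume that the support of each such root is of finite type, or of symmetric affine type with geometric parameters in characteristic zero. Even then the functor can miss simple modules, because it does not see imaginary simple roots, and in \cite[\S5.3]{MT} they raise the possibility of an ``imaginary face functor.'' Beyond affine type, imaginary simple roots are unavoidable, and their cuspidal modules are the main obstacle to extending the results of \cite{TW}.

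Here we construct imaginary face functors in general. Call a cuspidal module \emph{stable} if it has no proper restriction inside the face, and let $I_F$ index the simple stable modules.

\begin{theorem}\label{main}
Let $R$ be a KLR algebra of any symmetrizable type, over any field and with any parameters, and let $F$ be any face.
\begin{enumerate}
\item The pairing of weights makes $I_F$ a Borcherds datum. There is a KLR algebra of Borcherds type $R_F=\bigoplus_{m\in\N I_F}R_F(m)$ and a monoidal functor $\F\colon R_F\mods\to\C_F$ which is fully faithful on each $R_F(m)\mods$.
\item The map $X\mapsto\hd\F(X)$ is a bijection from the simple $R_F$-modules to all the simple cuspidal modules.
\item This bijection intertwines the crystal operators. The simple cuspidal modules which involve no isotropic vertex form the crystal $B(\infty)$ for the non-isotropic part of $I_F$.
\item The Grothendieck ring of finite dimensional cuspidal modules is isomorphic, over $\Q(q)$, to $U_q^+(\g_F)$.
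\end{enumerate}
\end{theorem}

At an isotropic vertex the operators in (3) are indexed by the simple modules of a tower of Hecke algebras, possibly degenerate. We also count the simple stable modules of each non-isotropic weight. Their number is the number of simple roots of $\g_F$ of that weight, so it is independent of the field and the parameters. The functor is not an equivalence in general, as the example in \cite[\S5.4]{MT} already shows, but it identifies each $R_F(m)\mods$ with a subquotient of $\C_F$.

As in \cite{MT}, the functor is given by tensoring with a sum $P$ of induced modules. At an imaginary vertex we induce from a simple module instead of its projective cover, so $P$ is no longer projective. However, every map from a suitable projective module to $P$ descends to an endomorphism of $P$, and this is enough. At a real vertex we obtain the dot from a twisted derivation, which removes the need for any input from finite or affine type.

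Several ingredients come from earlier work. The division of simple modules into series follows the modular Harish-Chandra theory of \cite{GHM}. The positivity argument which produces Borcherds data is due to Sevenhant and Van den Bergh \cite{SV}, who applied it to Hall algebras. Our treatment of the relations adapts \cite[\S3]{MT}. Functors built from real simple modules with affinizations appear in \cite{KKK,KP}, and real root modules are studied in \cite{BKM} in finite type and in \cite{Mur} beyond it. For the minimal imaginary root in untwisted affine type, the isotropic part of our construction corresponds to the imaginary Schur-Weyl duality of \cite{KM}. KLR algebras for Borcherds data were introduced in \cite{KOP}. Ours differ in having no dots on imaginary strands, like the red strands of \cite{Web}.

\section{Preliminaries}

\subsection{Root systems and faces}

Fix a symmetrizable Kac-Moody algebra $\g$ with simple roots $I$ and positive roots $\Phi^+$. Write $\lambda\cdot\mu$ for the symmetric pairing on $\Z I$, with $i\cdot i\in2\Z_{>0}$. Fix a linear functional $c\colon\Z I\to\mathbb R$, and set
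\[
\Gamma=\{\lambda\in\N I: c(\lambda)=0\},\qquad F=\Phi^+\cap\Gamma,\qquad \n_F=\bigoplus_{\alpha\in F}\g_\alpha .
\]
Up to any given height, every face in the sense of \cite{MT} arises in this way, together with its cuspidal modules \cite[\S\S2.1, 2.3]{MT}. Our statements can be checked in bounded height, so they apply to all such faces.

A \emph{Borcherds datum} is a countable set $J$ with a symmetric integer pairing such that $s\cdot s$ is even, $s\cdot t\le0$ for $s\ne t$, and $a_{st}=2(s\cdot t)/(s\cdot s)$ is an integer when $s\cdot s>0$. We call $s$ \emph{real} if $s\cdot s>0$, \emph{imaginary} otherwise, and \emph{isotropic} if $s\cdot s=0$. The positive half $U_q^+(J)$ of the quantum Borcherds algebra is the free $\Q(q)$-algebra on $J$ modulo the radical of Lusztig's form \cite{SV,JKK}. It has the same graded dimension as its classical counterpart \cite{Kan}.

By the positivity of the contravariant form \cite[Theorem 11.7]{Kac} and Borcherds' characterization theorem \cite{Bor}, $\n_F$ is the positive part of a Borcherds algebra $\g_F$; see also \cite{TW}. Its simple roots are indexed by a homogeneous basis of $\n_F/[\n_F,\n_F]$, and are paired according to their weights.

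\subsection{KLR algebras}\label{ss:KLR}

Let $R=\bigoplus_{\nu\in\N I}R(\nu)$ be a KLR algebra for $\g$ over a field $k$, with generators $e_{\mathbf i},y_a,\psi_a$ as in \cite[\S2.2]{MT}. Modules are graded and finitely generated, $q$ is the grading shift, and $\Hom$ includes maps of all degrees. Simple modules are counted up to shift. We use the following facts from \cite{KL1,KL2,Rou}.

Each $R(\nu)$ is Noetherian, and its graded pieces are finite dimensional and vanish in very negative degrees. It has finitely many simple modules $L$, all finite dimensional and absolutely simple. The multiplicity $[M:L]$ is the graded dimension of the space of maps to $M$ from the projective cover of $L$.

Induction is exact, preserves projectives, and is left adjoint to restriction. As a vector space,
\[
M_1\circ\cdots\circ M_n=\bigoplus_u\psi_u\otimes(M_1\boxtimes\cdots\boxtimes M_n),
\]
where $u$ runs over shuffles. An element has \emph{length at most $d$} if it involves only those $u$ with $\ell(u)\le d$. Each $\psi_a$ raises length by at most one. Changing the reduced word for $u$ changes $\psi_u\otimes v$ by shorter terms.

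The module $\Res_{\mu_1,\dots,\mu_l}(M_1\circ\cdots\circ M_n)$ has a natural \emph{Mackey filtration}. Its layers are indexed by matrices $(\eta_{ab})$ with row sums $\wt M_a$ and column sums $\mu_b$. A layer is obtained by restricting $M_a$ along row $a$, permuting the factors, and inducing along the columns, with a shift $q^{-\eta\cdot\eta'}$ whenever $\eta$ passes $\eta'$.

In particular, the top layer is a natural surjection
\[
\pi\colon\Res_{\wt M,\wt N}(N\circ M)\to q^{-\wt M\cdot\wt N}M\boxtimes N,
\]
which takes the coefficient of the longest shuffle. For $\phi\colon M\circ N\to N\circ M$, let $\tp(\phi)\in\End(M\boxtimes N)$ be the restriction of $\phi$ to $1\otimes(M\boxtimes N)$ followed by $\pi$. By naturality, for $f\in\End M$ and $g\in\End N$,
\begin{equation}\label{eq:top}
\tp\big(\phi\,(f\circ g)\big)=\tp(\phi)(f\boxtimes g),\qquad
\tp\big((g\circ f)\,\phi\big)=(f\boxtimes g)\tp(\phi).
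\end{equation}
A \emph{crossing} is a map $\phi$ of degree $-\wt M\cdot\wt N$ with $\tp(\phi)=1$.

Let $K$ be the Grothendieck group of finite dimensional modules, tensored with $\Q(q)$. With induction as product and restriction as coproduct $r$, it is isomorphic to Lusztig's twisted bialgebra $\mathbf f$. It therefore has a symmetric form with $(xy,z)=(x\otimes y,r(z))$. Order $\Q(q)\subset\Q((q))$ by the sign of the lowest coefficient. The form is then \emph{positive definite}, because the canonical basis is orthonormal modulo $q\Z[[q]]$ \cite[Theorem 14.2.3]{Lus}.

\begin{lemma}[{cf.\ \cite[\S2]{Kle}}]\label{multone}
If $L_1$ and $L_2$ are simple, some simple module occurs exactly once in $L_1\circ L_2$, ignoring shifts.
\end{lemma}

\begin{proof}
We use \cite[\S3.2]{KL1}. Let $a_j$ be maximal with $\Res_{\wt L_j-a_ji,\,a_ji}L_j\neq0$, and choose $i$ with $a=a_1+a_2>0$. This restriction is $L_j'\boxtimes L(i^{a_j})$ with $L_j'$ simple. By the Mackey filtration, restricting $ai$ off $L_1\circ L_2$ gives $(L_1'\circ L_2')\boxtimes L(i^a)$ up to shift, and restricting $(a+1)i$ gives zero. So the first restriction takes each composition factor to a simple module or to zero. Now induct on the height.
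\end{proof}

\subsection{KLR algebras of Borcherds type}

Let $J$ be a Borcherds datum. For $m\in\N J$, let $\Seq(m)$ be the set of sequences in $J$ with sum $m$, and let $|m|$ be their length. Write $\sigma_a$ for the transposition $(a,a+1)$.

For $s\ne t$, choose $Q_{st}(u,v)=Q_{ts}(v,u)$, homogeneous of degree $-2s\cdot t$ when $\deg u=s\cdot s$ and $\deg v=t\cdot t$, and independent of $u$ if $s$ is imaginary. We require
\begin{equation}\label{eq:Q}
Q_{st}(u,0)\ne0\quad\text{if $s$ is real or $s\cdot t=0$.}
\end{equation}
Choose also $\delta_s,\gamma_s\in k$, both zero unless $s$ is isotropic.

\begin{definition}\label{def:BKLR}
The KLR algebra of Borcherds type of weight $m$ has generators $e_\bs$ for $\bs\in\Seq(m)$, dots $x_1,\dots,x_{|m|}$ and crossings $\tau_1,\dots,\tau_{|m|-1}$. The $e_\bs$ are orthogonal idempotents with sum $1$. The dots commute with each other and with the $e_\bs$, and $x_ae_\bs=0$ if $s_a$ is imaginary. Further, $\tau_ae_\bs=e_{\sigma_a\bs}\tau_a$, $\tau_a\tau_b=\tau_b\tau_a$ for $|a-b|>1$, and
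\begin{align*}
(\tau_ax_b-x_{\sigma_a(b)}\tau_a)e_\bs&=
\begin{cases}-e_\bs& b=a,\ s_a=s_{a+1}\text{ real},\\
e_\bs& b=a+1,\ s_a=s_{a+1}\text{ real},\\ 0&\text{otherwise},\end{cases}\\
\tau_a^2e_\bs&=
\begin{cases}Q_{s_as_{a+1}}(x_a,x_{a+1})e_\bs& s_a\ne s_{a+1},\\
\delta_{s_a}\tau_ae_\bs& s_a=s_{a+1}.\end{cases}
\end{align*}
Finally, $(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e_\bs$ equals
\[
\begin{cases}
\dfrac{Q_{st}(x_a,x_{a+1})-Q_{st}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}\,e_\bs
&(s_a,s_{a+1},s_{a+2})=(s,t,s),\ s\text{ real},\ t\neq s,\\[1ex]
\gamma_s(\tau_{a+1}-\tau_a)e_\bs&(s_a,s_{a+1},s_{a+2})=(s,s,s),\\
0&\text{otherwise}.
\end{cases}
\]
The degrees of $x_ae_\bs$ and $\tau_ae_\bs$ are $s_a\cdot s_a$ and $-s_a\cdot s_{a+1}$.
\end{definition}

If all vertices are real, this is an ordinary KLR algebra. In general it has an anti-automorphism fixing the generators. Fix a reduced word for each permutation $w$. The usual straightening shows that the algebra is spanned by the elements $\tau_wx^{\mathbf a}e_\bs$, where $x^{\mathbf a}$ is a monomial in the dots at the real positions of $\bs$.

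\subsection{Cuspidal modules}

A module $M$ is \emph{cuspidal} if $\wt M\in\Gamma$ and $\Res_{\lambda,\mu}M\ne0$ implies $c(\lambda)\le0$. Such modules and their direct sums form the category $\C_F$. A cuspidal module of nonzero weight is \emph{stable} if $\Res_{\lambda,\mu}M=0$ for all nonzero $\lambda,\mu\in\Gamma$. In \cite{TW} these two properties are called semi-cuspidal and cuspidal.

\begin{definition}
Let $\B_F$ be the set of simple cuspidal modules, and let $\{L(s):s\in I_F\}$ be the simple stable modules. Put $\wt s=\wt L(s)$ and $s\cdot t=\wt s\cdot\wt t$.
\end{definition}

Different elements of $I_F$ can have the same weight. For a sequence $\bs$ in $I_F$, write $L(\bs)=L(s_1)\boxtimes\cdots\boxtimes L(s_n)$ and $\Res_\bs=\Res_{\wt s_1,\dots,\wt s_n}$.

\section{The face cuspidal category}

\subsection{Properties}

\begin{lemma}\label{mackey}
The category $\C_F$ is closed under subquotients and under $\circ$. If $\mu_1,\dots,\mu_l\in\Gamma$, then $\Res_{\mu_1,\dots,\mu_l}$ takes a cuspidal module to one which is cuspidal in each factor. If moreover $M_1,\dots,M_n$ are cuspidal, every nonzero Mackey layer of $\Res_{\mu_1,\dots,\mu_l}(M_1\circ\cdots\circ M_n)$ has all $\eta_{ab}\in\Gamma$.
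\end{lemma}

\begin{proof}
Cuspidality says that $c\le0$ on every prefix of every word in the character. A prefix of a shuffle is a shuffle of prefixes, and the first two claims follow. For the third, fix $b$. Each number $c(\eta_{a1}+\dots+\eta_{ab})$ is at most zero, and their sum over $a$ is zero. So they all vanish.
\end{proof}

Say that a module is \emph{of type $m\in\N I_F$} if it is a subquotient of a finite sum of products $M_1\circ\cdots\circ M_n$, where $\bs\in\Seq(m)$ and all composition factors of $M_a$ are shifts of $L(s_a)$.

\begin{lemma}\label{type}
Let $M$ be of type $m$, and let $\mu_1,\dots,\mu_l\in\Gamma$ be nonzero.
\begin{enumerate}
\item If $l>|m|$, then $\Res_{\mu_1,\dots,\mu_l}M=0$.
\item If $l=|m|$, all composition factors of this restriction are shifts of modules $L(\bs)$ with $\bs\in\Seq(m)$. For $M=M_1\circ\cdots\circ M_n$ as above, the nonzero Mackey layers are the permutations of $M_1\boxtimes\cdots\boxtimes M_n$ with weights $\mu_1,\dots,\mu_l$.
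\item If $\bt\in\Seq(m')$ and $[\Res_\bt M:L(\bt)]\ne0$, then $m'=m$ or $|m'|<|m|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $M_a$ are stable. By Lemma \ref{mackey}, the matrix of a nonzero layer has exactly one nonzero entry in each row. It has at least one in each column. This gives (1) and (2), which imply (3).
\end{proof}

\begin{proposition}\label{support}
For each $L\in\B_F$ there is a unique $m\in\N I_F$ such that $L$ is a quotient of $L(s_1)\circ\cdots\circ L(s_n)$ for some $\bs\in\Seq(m)$.
\end{proposition}

\begin{proof}
Choose nonzero $\mu_1,\dots,\mu_n\in\Gamma$ with $\Res_{\mu_1,\dots,\mu_n}L\ne0$ and $n$ maximal. The factors of a simple submodule of this restriction are cuspidal by Lemma \ref{mackey}, and stable by maximality. Adjunction gives existence. If both $m$ and $m'$ work, apply Lemma \ref{type}(3) in both directions.
\end{proof}

We call $m$ the \emph{support} of $L$. By Lemma \ref{type}(3), a composition factor of a module of type $m$ has support $m$ or a shorter support.

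\subsection{The Borcherds datum}

Let $K_F\subset K$ be the span of $\B_F$. By Lemma \ref{mackey} it is a twisted bialgebra, whose coproduct $r_F$ is the $\Gamma\times\Gamma$ part of $r$. The form on $K_F$ is positive definite and makes the product adjoint to $r_F$. So a homogeneous element of nonzero weight is primitive if and only if it is orthogonal to all products of elements of nonzero weight. Each $[L(s)]$ is primitive.

\begin{lemma}[{cf.\ \cite{SV}}]\label{serre}
Let $x,y\in K_F$ be linearly independent primitive elements of weights $\alpha,\beta$. Define $y_0=y$ and
\[
y_n=xy_{n-1}-q^{-\alpha\cdot(\beta+(n-1)\alpha)}y_{n-1}x .
\]
Then $\alpha\cdot\beta\le0$. If $\alpha\cdot\beta=0$, then $xy=yx$. If $\alpha\cdot\alpha>0$, then $n=1-2(\alpha\cdot\beta)/(\alpha\cdot\alpha)$ is an integer and $y_n=0$.
\end{lemma}

\begin{proof}
If $\alpha=\beta$, subtract a multiple of $x$ from $y$ to make $(x,y)=0$. This does not affect the first two claims, and the first then makes the third vacuous.

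Pull the form back to the free algebra on $x,y$. Left and right multiplication by $x$ are adjoint to $(x,x)d$ and $(x,x)d'$. Here $d$ and $d'$ send $x$ to $1$ and $y$ to $0$, and
\[
d(uv)=d(u)v+q^{-\alpha\cdot\wt u}u\,d(v),\qquad d'(uv)=u\,d'(v)+q^{-\alpha\cdot\wt v}d'(u)v .
\]
Induction gives $d'y_n=0$ and $dy_n=c_ny_{n-1}$, where
\[
c_n=\big(1+q^{-\alpha\cdot\alpha}+\dots+q^{-(n-1)\alpha\cdot\alpha}\big)\big(1-q^{-2\alpha\cdot\beta-(n-1)\alpha\cdot\alpha}\big).
\]
Thus $(y_n,y_n)=c_1\cdots c_n(x,x)^n(y,y)$. This is nonnegative, and it vanishes only if $y_n=0$ in $K_F$. The case $n=1$ gives the first two claims. If $\alpha\cdot\alpha>0$, then $c_n<0$ for large $n$, so some $c_n$ must vanish. This gives the third.
\end{proof}

\begin{corollary}\label{datum}
The set $I_F$ is a Borcherds datum. \qed
\end{corollary}

\subsection{The module $P$}

Let $M$ and $N$ be stable. Lemma \ref{mackey} gives an exact sequence
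\begin{equation}\label{eq:two}
0\to Z\to\Res_{\wt M,\wt N}(N\circ M)\xrightarrow{\ \pi\ }q^{-\wt M\cdot\wt N}M\boxtimes N\to0,
\end{equation}
where $Z=1\otimes(N\boxtimes M)$ if $\wt M=\wt N$, and $Z=0$ otherwise. By adjunction, crossings $M\circ N\to N\circ M$ are the same as splittings of \eqref{eq:two}.

Fix $s\in I_F$. Let $A$ be the quotient of $R(\wt s)$ by the ideal generated by the primitive idempotents which kill $L(s)$. Its modules are those whose composition factors are all shifts of $L(s)$. Let $\widehat\D(s)$ be the projective cover of $L(s)$ over $A$.

\begin{theorem}\label{dot}
There is a crossing $\tau\in\End(\widehat\D(s)\circ\widehat\D(s))$.
\begin{enumerate}
\item If $s$ is imaginary, $\tau$ descends to a crossing on $L(s)\circ L(s)$.
\item If $s$ is real, then $\End\widehat\D(s)=k[x]$ with $\deg x=s\cdot s$, and $\widehat\D(s)/x\widehat\D(s)=L(s)$. We can normalize $x$ so that $\tau x_2-x_1\tau=1=x_2\tau-\tau x_1$.
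\end{enumerate}
\end{theorem}

\begin{proof}
Write $L=L(s)$ and $\widehat\D=\widehat\D(s)$. For $M=N=\widehat\D$, \eqref{eq:two} is a sequence of $A\otimes A$-modules whose last term is projective. So $\tau$ exists.

The algebra $E=\End\widehat\D$ is graded local with residue field $k$. Let $\mm$ be its radical. Since $\widehat\D$ is a projective generator, $\widehat\D/\mm\widehat\D=L$. Let $\rr=\mm\otimes E+E\otimes\mm$, let $\sigma$ be the flip of $E\otimes E$, and write $x_1=x\otimes1$ and $x_2=1\otimes x$.

For $b\in E\otimes E$, put $\partial b=\tau b-\sigma(b)\tau$. By \eqref{eq:top}, $\tp(\partial b)=0$, so $\partial b\in E\otimes E$ by \eqref{eq:two}. We have
\[
\partial(bb')=\partial(b)b'+\sigma(b)\partial(b').
\]
In particular, $\partial(\rr^2)\subset\rr$. There are two cases.

\emph{Suppose $\partial(\rr)\subset\rr$.} Then $\tau$ descends to a crossing $\bar\tau$ on $L\circ L$. We claim that $s$ is imaginary. If $s$ is real, Corollary \ref{datum} shows that no element of $I_F$ has weight $2\wt s$. So every composition factor of $L\circ L$ has support $2s$, and contributes to $\Res_{s,s}(L\circ L)$. Hence $L\circ L$ has length at most two. By \eqref{eq:two}, its endomorphisms lie in degrees $0$ and $-s\cdot s$, so $\bar\tau^2=0$. As $\bar\tau\ne0$, its image equals its kernel. Then $L\circ L$ has two composition factors, isomorphic up to shift. This contradicts Lemma \ref{multone}.

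\emph{Suppose $\partial(\rr)\not\subset\rr$.} For $x\in\mm$, let $u(x)$ and $u'(x)$ be the residues in $k$ of $\partial x_1$ and $\partial x_2$. These functionals on $\mm/\mm^2$ are not both zero. For $x,y\in\mm$, applying $\partial$ to $x_1y_2=y_2x_1$ gives
\[
\partial(x_1)y_2+x_2\partial(y_2)=\partial(y_2)x_1+y_1\partial(x_1).
\]
Since $\rr/\rr^2=\mm/\mm^2\oplus\mm/\mm^2$, it follows that
\[
u(x)y+u'(y)x\in\mm^2 .
\]
Hence $\mm/\mm^2$ is spanned by one homogeneous element $x$, which we scale so that $u'(x)=1=-u(x)$. As $\partial$ has degree $-s\cdot s$, we have $\deg x=s\cdot s$.

The algebra $E$ is bounded below, and its quotient by the ideal generated by all sufficiently high degrees is finite dimensional. So each graded piece of $\mm^N$ vanishes for large $N$, and $x$ generates $E$. If $x^N=0$ with $N$ minimal, then
\[
0=\partial(x_1^N)=\partial(x_1)\sum_{a+b=N-1}x_1^ax_2^b .
\]
This is impossible, because $\partial x_1$ is a unit and the sum is nonzero. So $x$ is not nilpotent. Therefore $\deg x>0$, so $s$ is real, and $E=k[x]$. The elements $\partial x_1$ and $\partial x_2$ have degree zero, so they equal $-1$ and $1$.
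\end{proof}

\begin{definition}
Put $\D(s)=\widehat\D(s)$ if $s$ is real, and $\D(s)=L(s)$ if $s$ is imaginary. Put
\[
P(\bs)=\D(s_1)\circ\cdots\circ\D(s_n),\qquad P_m=\bigoplus_{\bs\in\Seq(m)}P(\bs).
\]
Define projective $R$-modules $\widetilde P(\bs)$ and $\widetilde P_m$ in the same way from the projective covers of the $L(s)$ in $R\mods$. They surject onto $P(\bs)$ and $P_m$.
\end{definition}

By adjunction, every module $M$ satisfies
\begin{equation}\label{eq:mult}
\dim_q\Hom(\widetilde P(\bs),M)=[\Res_\bs M:L(\bs)].
\end{equation}

\begin{remark}
If $s$ is real, $L(s)$ is the only simple cuspidal module of its weight. Indeed, any other support of that weight would omit $s$ and so force $s\cdot s\le0$. Thus $\D(s)$ is the projective cover of $L(s)$ in $\C_F$, as in \cite{MT}.
\end{remark}

\subsection{Generators of $\End(P)$}

We choose a crossing $\D(s)\circ\D(t)\to\D(t)\circ\D(s)$ for each pair $s,t$.

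If $\wt s\ne\wt t$, then $Z=0$ in \eqref{eq:two}, so a crossing exists. If $s\neq t$ have the same weight, both are imaginary by Corollary \ref{datum}. Then \eqref{eq:two} splits, because $\Ext^1(L(s)\boxtimes L(t),L(t)\boxtimes L(s))=0$ by the K\"unneth formula.

For $s=t$, use Theorem \ref{dot}. If $s$ is isotropic, we may add any scalar to the crossing. Lemma \ref{multone} gives a one dimensional multiplicity space in $L(s)\circ L(s)$, and we choose the crossing which acts on it by zero.

Let $e_\bs\in\End(P_m)$ be the projection onto $P(\bs)$. Let $\tau_a$ act by the chosen crossing on factors $a$ and $a+1$. Let $x_a$ act by $x$ on the $a$-th factor if that factor is real, and by zero otherwise.

\begin{theorem}\label{basis}
The elements $\tau_wx^{\mathbf a}e_\bs$ form a basis of $\End(P_m)$. Moreover, every map $\widetilde P_m\to P_m$ factors through the surjection $\widetilde P_m\to P_m$.
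\end{theorem}

\begin{proof}
Let $v\in\D(s_1)\boxtimes\cdots\boxtimes\D(s_n)$. By \eqref{eq:two}, $\tau_a(1\otimes v)=\psi_u\otimes\sigma_av+1\otimes v'$ for some $v'$, where $u$ exchanges two adjacent blocks. Iterating along a reduced word for $w$ gives
\begin{equation}\label{eq:lead}
\tau_w(1\otimes v)=\psi_{\tilde w}\otimes wv+\text{shorter terms},
\end{equation}
where $\tilde w$ is the permutation of blocks determined by $w$. Polynomials in the real dots act faithfully on the outer product. Taking the longest $\tilde w$ in a linear relation shows that our elements are linearly independent.

For $\bs,\bt\in\Seq(m)$, Lemma \ref{type}(2), Theorem \ref{dot} and \eqref{eq:mult} give
\[
\dim_q\Hom(\widetilde P(\bs),P(\bt))=\sum_{w\bs=\bt}q^{\deg\tau_we_\bs}\prod_{s_a\text{ real}}(1-q^{s_a\cdot s_a})^{-1}.
\]
This is the graded dimension of the span of our elements in the subspace $\Hom(P(\bs),P(\bt))$. Both claims follow.
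\end{proof}

Put $R_F(m)=\End(P_m)^{\rm op}$. It is finite over the subalgebra generated by the dots, and so is Noetherian. By Theorem \ref{basis}, it is a quotient of $\End(\widetilde P_m)^{\rm op}$. Let $\DD_m\subset\C_F$ be the abelian category of subquotients of finite sums of shifts of $P_m$. Its objects have type $m$.

\begin{corollary}\label{relproj}
On $\DD_m$ we have $\Hom(P_m,-)=\Hom(\widetilde P_m,-)$, so this functor is exact there. For every $R_F(m)$-module $X$, the unit $X\to\Hom(P_m,P_m\otimes_{R_F(m)}X)$ is an isomorphism.
\end{corollary}

\begin{proof}
Consider the property that all maps $\widetilde P_m\to M$ factor through $P_m$. It holds for $M=P_m$, and it passes to sums and submodules. It passes to quotients because $\widetilde P_m$ is projective. The unit is an isomorphism on free modules, and both sides are right exact in $X$.
\end{proof}

\subsection{Relations in $\End(P)$}

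\begin{proposition}\label{relations}
The algebra $\End(P_m)$ has the presentation in Definition \ref{def:BKLR}, for parameters independent of $m$, except possibly for condition \eqref{eq:Q}.
\end{proposition}

\begin{proof}
By Theorem \ref{basis}, it suffices to verify the relations on two and three strands.

Let $s\ne t$. Every map $P(s,t)\to P(t,s)$ is $\tau$ times a polynomial, so is determined by its top. By \eqref{eq:top}, dots therefore slide through $\tau$. Define $Q_{st}$ by $\tau^2e_{st}=Q_{st}(x_1,x_2)e_{st}$. Computing $\tau^3$ in two ways gives $Q_{st}(u,v)=Q_{ts}(v,u)$.

On $P(s,s)$, the dot relations come from Theorem \ref{dot}. If $s\cdot s\neq0$, then $\tau^2=0$ by degree. If $s$ is isotropic, then $\tau^2=\delta_s\tau+b$, and our normalization gives $b=0$.

On three strands, put $D=(\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1)e_\bs$. By \eqref{eq:lead}, $D=\sum\tau_wp_we_\bs$ with polynomials $p_w$, where the longest permutation does not occur. If the three labels are distinct, this gives $D=0$.

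Suppose $s_1=s_2$. View $D$ as a map $M\circ N\to N\circ M$, with $M=P(s_1,s_2)$ and $N=\D(s_3)$. By \eqref{eq:lead}, $T=\tau_1\tau_2$ has top $1$. As $D=\tau_2T-T\tau_1$, \eqref{eq:top} gives $\tp(D)=0$. The elements $1,\tau_1,\tau_2$ have top zero by length, and then so does $\tau_2\tau_1$ by \eqref{eq:top}. So the coefficient of $\tau_1\tau_2$ in $D$ vanishes. In the same way, the coefficient of $\tau_2\tau_1$ vanishes if $s_2=s_3$. This proves $D=0$ for $\bs=(s,s,t)$ and $\bs=(t,s,s)$ with $t\ne s$.

Let $\bs=(s,s,s)$. If $s\cdot s\ne0$, then $D=0$ by degree. Otherwise $D=a_0+a_1\tau_1+a_2\tau_2$ with scalars $a_j$. The quadratic relation gives $\tau_1D+D\tau_2=\delta_sD$. Comparing coefficients, $a_0=0$ and $a_1=-a_2$. Put $\gamma_s=a_2$.

Finally let $\bs=(s,t,s)$ with $t\neq s$, so that $D$ is a polynomial. The cases already proved give
\[
\tau_1D=(\tau_2\tau_1\tau_2^2-\tau_1^2\tau_2\tau_1)e_\bs
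=\big(\tau_2Q_{st}(x_3,x_1)-Q_{st}(x_2,x_1)\tau_2\big)\tau_1e_\bs .
\]
If $s$ is imaginary, this is zero. If $s$ is real, the dot relations turn it into
\[
\tau_1\,\frac{Q_{st}(x_3,x_2)-Q_{st}(x_1,x_2)}{x_3-x_1}\,e_\bs .
\]
Theorem \ref{basis} allows us to cancel $\tau_1$.
\end{proof}

To prove \eqref{eq:Q} we use characters. There are finitely many $L(s)$ of each weight, so the span of their classes contains homogeneous elements $p_s$ with $(p_s,[L(t)])=1$ for $t=s$ and $0$ otherwise. These elements are primitive. Put $p_\bs=p_{s_1}\cdots p_{s_n}$. If $M$ is finite dimensional of type $m$ and $\bs$ has length $|m|$, Lemma \ref{type}(2) gives
\begin{equation}\label{eq:pair}
(p_\bs,[M])=[\Res_\bs M:L(\bs)].
\end{equation}
Let $X$ be a finite dimensional $R_F(m)$-module. Then $P_m\otimes_{R_F(m)}X$ is finite dimensional, since $P_m$ is finite over the dots. By Corollary \ref{relproj} and \eqref{eq:mult},
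\begin{equation}\label{eq:char}
\dim_qe_\bs X=(p_\bs,[P_m\otimes_{R_F(m)}X]).
\end{equation}

\begin{theorem}\label{isKLR}
The algebra $R_F=\bigoplus_mR_F(m)$ is a KLR algebra of Borcherds type for the datum $I_F$.
\end{theorem}

\begin{proof}
Because of the anti-automorphism, only \eqref{eq:Q} remains. By symmetry there are two cases: $s$ is real, or $s$ and $t$ are imaginary and orthogonal. Put $n=1-a_{st}$ in the first case and $n=1$ in the second.

Suppose $Q_{st}(u,0)=0$, and let $X$ be a simple $R_F(ns)$-module. The relations show that $X$ extends to an $R_F(ns+t)$-module on which $e_{(s,\dots,s,t)}$ is the identity, while $\tau_n$ and $x_{n+1}$ act by zero. Apply Lemma \ref{serre} to $x=p_s$ and $y=p_t$. The relation $y_n=0$ expresses $p_s^np_t$ as a combination of the other $p_\bs$ with $\bs\in\Seq(ns+t)$. Then \eqref{eq:char} gives $X=0$, a contradiction.
\end{proof}

\section{Face functors}

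\subsection{Definition}

\begin{definition}
The imaginary face functor $\F\colon R_F\mods\to\C_F$ sends an $R_F(m)$-module $X$ to $P_m\otimes_{R_F(m)}X$.
\end{definition}

On $R_F(m)\mods$ it takes values in $\DD_m$, where it has the right adjoint $\G=\Hom(P_m,-)$. Induction and restriction for $R_F$ are defined as for $R$. By Theorem \ref{basis}, induced modules again decompose according to shuffles.

\subsection{Categorical properties}

\begin{theorem}\label{functor}
The functor $\F$ is fully faithful on each $R_F(m)\mods$, and $\G$ identifies $R_F(m)\mods$ with the Serre quotient $\DD_m/\ker\G$. There are natural isomorphisms
\[
\F(X\circ Y)\cong\F(X)\circ\F(Y),\qquad \G(M\circ N)\cong\G(M)\circ\G(N),
\]
the second for $M\in\DD_m$ and $N\in\DD_{m'}$.
\end{theorem}

\begin{proof}
By Corollary \ref{relproj}, $\G$ is exact and $\G\F\cong\mathrm{id}$. This gives the first sentence. The sum of the $P(\bs\bt)$ with $\bs\in\Seq(m)$ and $\bt\in\Seq(m')$ is $P_m\circ P_{m'}$ as a bimodule. This gives the first isomorphism, compatibly with associativity.

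The kernel and cokernel of the counit $\F\G M\to M$ are killed by $\G$. So the second isomorphism follows from the first, once we know that $\G(M\circ N)=0$ whenever $\G M=0$ or $\G N=0$. Let $\bs\in\Seq(m+m')$. By Lemmas \ref{mackey} and \ref{type}(1), a nonzero layer of $\Res_\bs(M\circ N)$ cuts $M$ into exactly $|m|$ pieces and $N$ into exactly $|m'|$ pieces. By Lemma \ref{type}(2) and \eqref{eq:mult}, the existence of such a layer forces $\G M\ne0$ and $\G N\ne0$.
\end{proof}

\subsection{Compatibility with simple modules}

\begin{lemma}\label{head}
If $X$ has simple head, then so does $\F(X)$, and $\hd\F(X)\cong\hd\F(\hd X)$.
\end{lemma}

\begin{proof}
If a submodule $N\subset\F(X)$ has $\G N=X$, it contains the images of all maps from $P_m$, so equals $\F(X)$. Thus $\G$ takes every proper submodule into the radical of $X$. By exactness, the sum of all proper submodules is proper. Finally, $\F(\hd X)$ is a nonzero quotient of $\F(X)$.
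\end{proof}

\begin{theorem}\label{bijection}
The map $X\mapsto\hd\F(X)$ is a bijection from the simple $R_F(m)$-modules to the simple cuspidal modules with support $m$. Its inverse is $\G$. All other composition factors of $\F(X)$ have shorter support.
\end{theorem}

\begin{proof}
A simple module $L$ is a quotient of $P_m$ if and only if its support is $m$. Indeed, the image of a nonzero map $\D(s_1)\boxtimes\cdots\boxtimes\D(s_n)\to\Res_\bs L$ has a submodule $L(\bs)$, up to shift, and the converse is clear.

If $X$ is simple, the proof of Lemma \ref{head} shows that $\G$ kills the radical of $\F(X)$. So $\G(\hd\F(X))=X$, and no composition factor of the radical has support $m$. Conversely, if $L$ has support $m$, then $\G L$ is nonzero and finite dimensional. A simple submodule $X\subset\G L$ gives a surjection $\F(X)\to L$.
\end{proof}

In particular, simple $R_F$-modules are absolutely simple, since the division algebra $\End X=\End\F(X)$ maps to $\End\hd\F(X)=k$.

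\begin{lemma}\label{res}
If $L',L'',L\in\B_F$ have supports $m'$, $m''$ and $m'+m''$, then
\[
[\Res_{\wt L',\wt L''}L:L'\boxtimes L'']=[\Res_{m',m''}\G L:\G L'\boxtimes\G L''].
\]
\end{lemma}

\begin{proof}
The exact functor $\Hom(\widetilde P_{m'}\boxtimes\widetilde P_{m''},-)$ takes each simple module to zero or to a simple module over the endomorphism algebra. It is injective on the simple modules which it does not kill. By Corollary \ref{relproj}, it takes $\Res L$ to $\Res\G L$ and $L'\boxtimes L''$ to $\G L'\boxtimes\G L''$. On both, the action factors through the quotient $R_F(m')\otimes R_F(m'')$.
\end{proof}

\subsection{Compatibility with crystal operators}

For a simple $R_F$-module $X$, let $\epsilon_s(X)$ be the largest $n$ such that $e_\bs X\ne0$ for some $\bs$ ending in $n$ copies of $s$. For $L\in\B_F$, put $\epsilon_s(L)=\epsilon_s(\G L)$. Let $k_s$ be the one dimensional $R_F(s)$-module, so that $\F(k_s)=L(s)$. The next argument is that of \cite[\S3.2]{KL1}.

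\begin{lemma}\label{string}
Let $X'$ be a simple $R_F(m)$-module with $\epsilon_s(X')=0$, and let $D$ be an $R_F(ns)$-module with simple head. Then $X'\circ D$ has a simple head $X$. If $D$ is simple, then $\Res_{m,ns}X=X'\boxtimes D$ and $\epsilon_s(X)=n$. Every simple $R_F$-module arises from a unique such triple $(X',n,D)$ with $D$ simple.
\end{lemma}

\begin{proof}
A nontrivial shuffle moves the last letter of $X'$ into the last $n$ places, and that letter is not $s$. So $\Res_{m,ns}(X'\circ D)=X'\boxtimes D$. This subspace generates $X'\circ D$, so every proper submodule restricts into its radical. This proves everything except existence.

Given $X$, put $n=\epsilon_s(X)$ and take a simple submodule $X'\boxtimes D$ of the corresponding restriction. Then $\epsilon_s(X')=0$ by maximality of $n$, and $X$ is a quotient of $X'\circ D$.
\end{proof}

Let $I_F^\times$ be the set of non-isotropic vertices. Let $\B_F^\times\subset\B_F$ consist of the modules with support in $\N I_F^\times$.

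\begin{theorem}\label{crystal}
Fix $s\in I_F$.
\begin{enumerate}
\item Let $L'\in\B_F$ have $\epsilon_s(L')=0$, and let $D$ be a simple $R_F(ns)$-module. Then $L'\circ\F(D)$ has simple head, which corresponds under $\G$ to $\hd(\G L'\circ D)$. Each element of $\B_F$ arises from exactly one triple $(L',n,D)$.
\item If $s$ is not isotropic, then $f_sL=\hd(L\circ L(s))$ is simple for every $L\in\B_F$, and $\G(f_sL)\cong\hd(\G L\circ k_s)$.
\item With the operators $f_s$, the set $\B_F^\times$ is isomorphic to the crystal $B(\infty)$ of \cite{JKK} for the Borcherds datum $I_F^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The module $L'\circ\F(D)$ is a nonzero quotient of $\F(\G L'\circ D)$. Apply Lemmas \ref{head} and \ref{string} and Theorem \ref{bijection}.

(2) If $s$ is real, $R_F(ns)$ is a nil-Hecke algebra. If $s\cdot s<0$, it is positively graded with $k$ in degree zero. In both cases it has a unique simple module $D_n$. The module $D_n\circ k_s$ has simple head: it is simple in the first case, and cyclic over a local algebra in the second.

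Write $\G L=\hd(X'\circ D_n)$ as in Lemma \ref{string}. Then $\G L\circ k_s$ is a quotient of $X'\circ D_n\circ k_s$, so has the simple head $\hd(X'\circ D_{n+1})$. Since $L\circ L(s)$ is a nonzero quotient of $\F(\G L\circ k_s)$, Lemma \ref{head} applies.

(3) We use the uniqueness of perfect bases \cite[\S4]{KOP}. Let $d_s$ be Kashiwara's skew derivations of $U_q^+(J)$, and let $\ell_s(b)$ be the largest $n$ with $d_s^nb\ne0$. A homogeneous basis is \emph{perfect} if, whenever $n=\ell_s(b)>0$, the element $d_sb$ is congruent modulo $\ker d_s^{\,n-1}$ to a nonzero multiple of a unique basis element $\tilde e_sb$, and $\tilde e_sb$ determines $b$. The theorem says that the crystal defined by any perfect basis is $B(\infty)$.

Put $\ch X=\sum_\bs(\dim_qe_\bs X)\,\bs$. Let $V$ be the span of the characters of the simple $R_F(m)$-modules with $m\in\N I_F^\times$. Let $d_s$ delete a final letter $s$, and kill words ending in other letters.

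The space $V$ contains all quantum shuffle products of letters, which are the characters of the modules $k_{t_1}\circ\cdots\circ k_{t_n}$. These also span $V$. To see this, project $[\F(X)]$ orthogonally onto the span of the products $[L(t_1)]\cdots[L(t_n)]$ with $n=|m|$. This span contains the $p_\bs$, so \eqref{eq:char} is unchanged. By \eqref{eq:pair}, the pairing of $p_\bs$ with such a product is the coefficient of $\bs$ in the shuffle product of $t_1,\dots,t_n$.

These coefficients are the entries of the Gram matrix of Lusztig's form, normalized so that the generators have norm one. Hence $V\cong U_q^+(I_F^\times)$, and after reversing words the $d_s$ become Kashiwara's derivations.

If $X=\hd(X'\circ D_n)$, Lemma \ref{string} gives
\[
d_s^{\,n}\ch X=(\dim_qD_n)\ch X',\qquad d_s^{\,n+1}\ch X=0 .
\]
Given a linear relation among simple characters, apply $d_s^{\,n}$, where $n>0$ is the largest value of $\epsilon_s$ that occurs for a suitable $s$. Induction on $|m|$ shows that the simple characters are independent. The same formulas show that they form a perfect basis, with $\tilde e_sX=\hd(X'\circ D_{n-1})$. By the proof of (2), the inverse of $\tilde e_s$ corresponds to $f_s$.
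\end{proof}

\section{Isotropic vertices and the Borcherds algebra of the face}

\subsection{Hecke algebras}

Fix an isotropic $s\in I_F$. The algebra $H_n=R_F(ns)$ has dimension $n!$. Distant generators commute, and
\[
\tau_a^2=\delta_s\tau_a,\qquad \tau_{a+1}\tau_a\tau_{a+1}-\gamma_s\tau_{a+1}=\tau_a\tau_{a+1}\tau_a-\gamma_s\tau_a .
\]
Suppose $\gamma_s\ne0$. Over $\bar k$, the elements $\tau_a/\sqrt{\gamma_s}$ are the Kazhdan-Lusztig generators of the Hecke algebra of $S_n$ with parameter $\zeta$, where $\zeta+2+\zeta^{-1}=\delta_s^2/\gamma_s$. Let $e(s)$ be the least $e$ with $1+\zeta+\dots+\zeta^{e-1}=0$, or $\infty$ if there is none. Put
\[
\Lambda_s=\{l\ge1: e(s)\nmid l\}.
\]
For all other $s\in I_F$, whether isotropic or not, put $\Lambda_s=\{1\}$.

Let $K(s)$ be the sum of the Grothendieck groups of the $H_n$, tensored with $\Q(q)$.

\begin{proposition}\label{iso}
The primitive elements of $K(s)$ of degree $l$ form a space of dimension one if $l\in\Lambda_s$, and zero otherwise. Each is the image under $\G$ of a primitive element of $K_F$ lying in the span of the simple objects of $\DD_{ls}$.
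\end{proposition}

\begin{proof}
Let $K'\subset K_F$ be spanned by the composition factors of the modules $L(s)^{\circ n}$. By Lemma \ref{mackey} it is a sub-bialgebra, and its twist is trivial because $s\cdot s=0$. The form on $K'$ is positive definite. So its primitive elements are an orthogonal complement to the products, and they generate it. They commute by Lemma \ref{serre}.

The functor $\G$ induces a surjection $K'\to K(s)$. It respects products by Theorem \ref{functor}. It respects coproducts by Lemma \ref{res} for the simple modules which it does not kill, and by Lemma \ref{type}(3) for the others. Hence $K(s)$ is a commutative and cocommutative connected Hopf algebra in characteristic zero. It is therefore the symmetric algebra on its primitive elements. The images of the primitive elements of $K'$ generate it, so they include all its primitive elements.

If $d_l$ is the dimension in question, we obtain
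\[
\prod_{l\ge1}(1-z^l)^{-d_l}=\sum_{n\ge0}\#\{\text{simple $H_n$-modules}\}\,z^n .
\]
If $\gamma_s\neq0$, the simple modules, which are absolutely simple, are counted by $e(s)$-regular partitions \cite{DJ}. Their generating function is $\prod_{l\in\Lambda_s}(1-z^l)^{-1}$.

If $\gamma_s=0$, then $\tau_1\mapsto\delta_s$, $\tau_2\mapsto0$ defines an $H_3$-module. Cocommutativity says that its two restrictions to $H_2$ agree, so $\delta_s=0$. Then $H_n$ is a nil-Coxeter algebra, which has one simple module.
\end{proof}

\begin{remark}\label{symmetric}
Suppose the polynomials defining $R$ depend only on $u-v$. Then $\gamma_s\neq0$, and $e(s)$ is the characteristic of $k$, or $\infty$ in characteristic zero. Indeed, the renormalized $R$-matrix of \cite{KKK} satisfies the braid relation, and its composite with the reverse one is a nonzero multiple of a power of $z-z'$. Since $H_2$ lies in degree zero, that power is zero. Its specialization in $H_2$ is not a scalar, because $L(s)\circ L(s)$ is not simple \cite{KKKO}. So $\bar kS_n$ surjects onto $\bar k\otimes H_n$, and the dimensions agree.
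\end{remark}

\subsection{The Grothendieck ring}

Let $J_F=\{(s,l):s\in I_F,\ l\in\Lambda_s\}$. Give $(s,l)$ the weight $l\wt s$, and pair these elements according to their weights.

\begin{theorem}\label{K}
The Borcherds datum of $\g_F$ is isomorphic to $J_F$, compatibly with weights. There is an isomorphism of twisted bialgebras $K_F\cong U_q^+(\g_F)$.
\end{theorem}

\begin{proof}
We first find the primitive elements in the Grothendieck group of $R_F$. Let $z\ne0$ have degree $m\neq0$. Choose $s$ such that the largest value $n$ of $\epsilon_s$ on the constituents of $z$ is positive. By Lemma \ref{string}, $\Res_{m-ns,ns}z\ne0$. So if $z$ is primitive, then $m=ns$. If $s$ is not isotropic, the unique simple module of that degree has nonzero restrictions, so $n=1$. Together with Proposition \ref{iso}, this shows that the primitive elements have a homogeneous basis indexed by $J_F$.

Now filter the primitive elements of $K_F$ by the greatest length $n$ of the support of a constituent. Let $z$ lie in the $n$-th step. For $|m|=n$, let $z_m$ be the image under $\G$ of the part of $z$ with support $m$. If the supports of $L'$ and $L''$ add up to $m$, then by Lemma \ref{type}(3) only that part contributes to the coefficient of $[L']\otimes[L'']$ in $r_F(z)$. By Lemma \ref{res}, $z_m$ is primitive.

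Thus the associated graded space embeds in the primitive elements for $R_F$. This embedding is onto, by the classes $[L(s)]$ and Proposition \ref{iso}. Hence the primitive elements of $K_F$ have an orthogonal homogeneous basis indexed by $J_F$.

This basis generates $K_F$, since it spans an orthogonal complement to the products. It defines a surjection of twisted bialgebras from the free algebra on $J_F$ to $K_F$. The pullback of the form is Lusztig's form, up to a nonzero factor in each $\N J_F$-degree. Since the form on $K_F$ is nondegenerate, the kernel is the radical. So $K_F\cong U_q^+(J_F)$.

Finally, by \cite[Theorem 2.4 and Corollary 2.12]{TW},
\[
\sum_{L\in\B_F}e^{\wt L}=\prod_{\alpha\in F}(1-e^\alpha)^{-\dim\g_\alpha}.
\]
So $U_q^+(J_F)$ and $U(\n_F)$ have the same dimension in each weight $\nu\in\N I$. For either algebra, that dimension is the number of simple roots of weight $\nu$, plus a number determined by the weights of the simple roots of smaller height. By induction on the height, the two multisets of weights agree.
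\end{proof}

Theorem \ref{main} now follows from Corollary \ref{datum} and Theorems \ref{isKLR}, \ref{functor}, \ref{bijection}, \ref{crystal} and \ref{K}.

\begin{corollary}\label{count}
Suppose $\nu\cdot\nu\ne0$ or $\nu$ is indivisible. The number of simple stable modules of weight $\nu$ is $\dim(\n_F/[\n_F,\n_F])_\nu$, for every field and every choice of parameters. \qed
\end{corollary}

\subsection{Examples}

First take $\g=\widehat{\mathfrak{sl}}_3$ with $c(\alpha_0)=-1$, $c(\alpha_1)=0$ and $c(\alpha_2)=1$. This is the face for which \cite[\S5.4]{MT} shows that the real face functor is not an equivalence. The simple roots of $\g_F$ have weights $\alpha_1$, $\alpha_0+\alpha_2$ and $l\delta$ for $l\ge1$, once each. The one dimensional modules with characters $[1]$, $[02]$ and $[012]$ are stable.

For geometric parameters in characteristic zero, Remark \ref{symmetric} and Theorem \ref{K} show that there are no others. So $R_F$ has the two real vertices of \cite{MT} and one isotropic vertex, whose strands carry the symmetric groups. That vertex accounts for all the simple modules missed by the real face functor. In characteristic $p$ there is instead one isotropic vertex of each weight $p^a\delta$, for $a\geq0$.

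For an example in which real and imaginary vertices interact, let $\g_0$ be any symmetrizable Kac-Moody algebra, with simple roots $I_0$ and dominant integral weights $\lambda,\mu$. Add vertices $a,b$ with
\[
a\cdot a=b\cdot b=2,\qquad a\cdot b=0,\qquad a\cdot i=-\lambda\cdot i,\qquad b\cdot i=-\mu\cdot i\quad(i\in I_0).
\]
Take $c(a)=-1$, $c(b)=1$ and $c(I_0)=0$. By the Serre presentation, the part of $\n_F$ of degree one in both $a$ and $b$ is the restricted dual of $V(\lambda)\otimes V(\mu)$, with its Cartan component removed. Its image in $\n_F/[\n_F,\n_F]$ is the space of lowest weight vectors. So for nonzero $\nu\in\N I_0$, Corollary \ref{count} shows that the number of vertices of $R_F$ of weight $a+b+\nu$ is the multiplicity of $V(\lambda+\mu-\nu)$ in $V(\lambda)\otimes V(\mu)$.

\end{document}
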